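\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Morse}{Morse}

\title{\bf A short proof of the Morse inequalities at infinity\\ for the resonant mean field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
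\maketitle

\begin{abstract}
We consider the mean field equation
$$-\Delta_g u=\varrho\Big(\frac{Ke^u}{\int_\Sigma Ke^u\,dV_g}-1\Big)$$
on a closed surface of unit area, for $\varrho=8\pi m$ with $m\ge2$. Ahmedou and Ben Ayed proved Morse inequalities which involve both its solutions and its critical points at infinity. We give a short proof that needs no Morse theory at the resonant parameter. We show that, when $\varrho$ is slightly smaller than $8\pi m$, each critical point at infinity corresponds to exactly one solution, which is non degenerate and has the same index. The inequalities are then those of the non-resonant case. The existence, uniqueness and index of this solution all come from one Taylor expansion of the Pohozaev identities, regarded as quadratic equations for the density.

\medskip
\noindent{\bf Key Words:} Mean field equation, Morse inequalities, critical points at infinity, Pohozaev identity.

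\noindent{\bf AMS subject classification:} 35J91, 58E05, 35B44.
\end{abstract}

\section{Introduction and statement of the results}

Throughout this paper $(\Sigma,g)$ is a closed, connected, oriented surface of area one, and $K$ is a smooth positive function on it. We are concerned with the equation
$$(MF)_\varrho\qquad -\Delta_g u=\varrho\Big(\frac{Ke^u}{\int_\Sigma Ke^u\,dV_g}-1\Big),\qquad \int_\Sigma u\,dV_g=0,$$
where $\varrho>0$. It occurs in the statistical mechanics of point vortices \cite{CLMP}, in Chern--Simons theory and in the problem of prescribing Gauss curvature. Its solutions are the critical points of
$$J_\varrho(u):=\frac12\int_\Sigma|\n u|^2\,dV_g-\varrho\ln\int_\Sigma Ke^u\,dV_g$$
on the space of $H^1$ functions with mean value zero.

In the \emph{non-resonant case} $\varrho\notin8\pi\mathbb N$ the set of solutions is compact, by a theorem of Y.Y. Li \cite{Li}. Its degree was computed by Chen and Lin \cite{CL2}, and the Morse theory of $J_\varrho$ is due to Malchiodi \cite{Ma} and De Marchis \cite{DM}.

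In the \emph{resonant case} $\varrho=8\pi m$ one also has to account for critical points at infinity, in the sense of Bahri. Ahmedou and Ben Ayed \cite{AB} did this, building on their work with Lucia \cite{ABL}. They parametrize a neighborhood of the sums of $m$ projected bubbles, minimize in the transverse directions, and expand $J_\varrho$ and its gradient. They then use a pseudogradient and a Morse lemma at infinity to find the change in topology of the sublevels. The recent extensions to surfaces with boundary \cite{AHWZ} and to the Paneitz equation \cite{AN,AWZ} also rest on a reduction and a descending flow at the resonant parameter. Our purpose is to prove the main theorem of \cite{AB} without these constructions.

We keep the notation of \cite{AB}. Let $G$ be the Green's function of $-\Delta_g$ with mean value zero. For $x$ near $a$ put $H(a,x):=G(a,x)+\frac1{2\pi}\ln|z(x)|$, where $z$ is an isothermal coordinate centered at $a$ in which $g=(1+O(|z|^2))|dz|^2$. Let $\mathbb F_m(\Sigma)$ be the set of $m$-tuples $A=(a_1,\dots,a_m)$ of distinct points, and set
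\begin{align*}
\cF^K_m(A)&:=\sum_{i=1}^m\Big(\ln K(a_i)+4\pi H(a_i,a_i)+4\pi\sum_{j\ne i}G(a_i,a_j)\Big),\\
\cF^A_i(x)&:=K(x)\exp\Big(8\pi H(a_i,x)+8\pi\sum_{j\ne i}G(a_j,x)\Big),\\
\cL(A)&:=\sum_{i=1}^m\big(\Delta_g\cF_i^A(a_i)-2K_g(a_i)\cF_i^A(a_i)\big),
\end{align*}
where $K_g$ is the Gauss curvature. We write $\cF$ for $\cF^K_m$. The condition $(\mathcal N_m)$ consists of two requirements:
\begin{enumerate}
\item[(i)] every critical point $A$ of $\cF$ is non degenerate and satisfies $\cL(A)\ne0$;
\item[(ii)] every critical point of $J_{8\pi m}$ is non degenerate.
\end{enumerate}
Let $\cK_m^-$ be the set of critical points of $\cF$ with $\cL(A)<0$, taken up to permutations of $a_1,\dots,a_m$, and put
$$\iota_\infty(A):=3m-1-\Morse(\cF,A),\qquad \nu_k^\infty:=\#\{A\in\cK_m^-:\ \iota_\infty(A)=k\}.$$
Let $\nu_k$ be the number of critical points of $J_{8\pi m}$ of Morse index $k$. Finally let $\beta^n_k:=\dim H_k(B_n(\Sigma);\mathbb Z_2)$, where $B_n(\Sigma)$ is the space of formal barycenters of order $n$, that is, of probability measures supported on at most $n$ points.

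\begin{thm}[Ahmedou--Ben Ayed \cite{AB}]\label{t:main}
Let $m\ge2$ and assume $(\mathcal N_m)$. Then
\begin{enumerate}
\item[(a)] $\nu_k+\nu_k^\infty\ge\beta_{k-1}^{m-1}$ for every $k\ge2$;
\item[(b)] $\displaystyle\sum_{k\ge0}(-1)^k\nu_k+\sum_{A\in\cK_m^-}(-1)^{\iota_\infty(A)}=\binom{m-1-\chi(\Sigma)}{m-1}$.
\end{enumerate}
Consequently $J_{8\pi m}$ has at least $\big|\binom{m-1-\chi(\Sigma)}{m-1}-\sum_{A\in\cK_m^-}(-1)^{\iota_\infty(A)}\big|$ critical points.
\end{thm}

\begin{rem}
Permuted tuples describe the same critical point at infinity. Their identification is implicit in \cite{AB} and explicit in \cite{AHWZ,AN,AWZ}. It is needed in (b), where counting ordered tuples would multiply the second sum by $m!$. It only makes (a) stronger.
\end{rem}

We deduce Theorem \ref{t:main} from an exact count of the solutions just below resonance.

\begin{thm}\label{t:count}
Assume $(\mathcal N_m)$. Then $\cK_m^-$ and the critical set of $J_{8\pi m}$ are finite. If $\varrho<8\pi m$ is close enough to $8\pi m$, then all critical points of $J_\varrho$ are non degenerate, and for every $k$ exactly $\nu_k+\nu_k^\infty$ of them have Morse index $k$.
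\end{thm}

The proof takes the density $\mu$, a multiple of $Ke^u$, as the unknown. The linearized equation is almost singular in $3m$ directions, which correspond to translating and dilating the bubbles. We replace these $3m$ components of the equation by Pohozaev identities, and the new system is uniformly regular near one explicit density. Two facts then do most of the work. First, the Pohozaev functionals are \emph{quadratic polynomials} in $\mu$, so their expansion can be differentiated with no further estimate. Second, their derivatives are exactly the small entries of the Hessian, so the same expansion gives the Morse index.

Apart from textbook material we quote three results: Li's blow-up estimate with bounded error, the classification of entire solutions of Liouville's equation, and the non-resonant Morse relations (Theorems \ref{q:li}, \ref{q:cl} and \ref{q:nr} below). We use no result of \cite{AB,ABL}, none of the sharp estimates of \cite{CL1}, and no known existence, uniqueness or index theorem for blowing-up solutions.

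Several of the ideas and intermediate statements have earlier sources. Counting the solutions which blow up as a parameter tends to its critical value is the method of Chen and Lin \cite{CL2} for the degree. For scalar curvature it is the method of Schoen and Zhang \cite{SZ} and of Malchiodi and Mayer \cite{MM}. Solutions at nearby parameters are also used in \cite{AB,AHWZ,AN}, to find solutions with prescribed index, and the value of the index in Proposition \ref{p:index} appears in that argument of \cite{AB}. Blowing-up solutions were constructed in \cite{BP,CL2,EF}, their uniqueness was proved in \cite{BJLY}, and their index was studied for the Gel'fand problem in \cite{GGOS}. Proposition \ref{p:mass} is a differentiated form of the main formula of \cite{CL1}. As for technique, the density formulation comes from statistical mechanics \cite{CLMP}, and the symmetrized Pohozaev identity from Ohtsuka and Suzuki \cite{OS}. Removing Lagrange multipliers by Pohozaev identities is an idea of Peng, Wang and Yan \cite{PWY}. Our parameter $\e$ plays the role of the height in \cite{AWZ}. The contribution of this paper is the short derivation of all the facts needed for Theorem \ref{t:count} from Lemma \ref{l:exp}.

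Section 2 fixes the notation. Section 3 recalls how compactness fails and describes the densities we work with, and Section 4 expands the Pohozaev functionals at these densities. Section 5 contains the existence, uniqueness and index of the blowing-up solutions. The two theorems are proved in Section 6, and two elementary lemmas in the appendix.

\section{Notation and definitions}

Integrals in which no measure is displayed are taken with respect to $dV_g$. We write $f\asymp f'$ if $f/f'$ lies between two positive constants, and we set $G\mu(x):=\int_\Sigma G(x,\cdot)\mu$.

To a solution $u$ of $(MF)_\varrho$ we attach a number $\e>0$ and a \emph{density} $\mu$ by
$$\e^2:=\frac{\varrho}{8\pi\int_\Sigma Ke^u},\qquad \mu:=\e^2Ke^u.$$
Then $u=8\pi G\mu$, $\varrho=8\pi\int_\Sigma\mu$ and
\begin{equation}\label{e:R}
\cR_\e(\mu):=\ln\frac{\mu}{\e^2K}-8\pi G\mu=0 .
\end{equation}
Conversely, a bounded positive solution $\mu$ of \eqref{e:R} is smooth, and $u=8\pi G\mu$ solves $(MF)_\varrho$ with $\varrho=8\pi\int_\Sigma\mu$. We always write $\ell:=\ln(1/\e)$.

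\medskip
\noindent{\bf Local coordinates.} Given $A\in\mathbb F_m(\Sigma)$, fix an isothermal coordinate $z$ centered at each $a_i$, with $g=e^{\gamma_i}|dz|^2$, $\gamma_i(0)=0$ and $\n\gamma_i(0)=0$. Then $\Delta\gamma_i(0)=-2K_g(a_i)$. Near $a_i$, respectively near $(a_i,a_j)$, write
$$K\,dV_g=e^{k_i(z)}dz,\qquad G=-\frac{\delta_{ij}}{2\pi}\ln|z-z'|+G_{ij}(z,z').$$
The functions $k_i$ and $G_{ij}$ are smooth, and $G_{ij}(z,z')=G_{ji}(z',z)$. Put
$$h_i:=\exp\Big(k_i+8\pi\sum_{j=1}^mG_{ij}(\cdot,0)\Big)=e^{\gamma_i}\cF_i^A .$$
Since $H(z,z)=G_{ii}(z,z)+\gamma_i(z)/4\pi$, we have $\cF=\sum_ik_i(z_i)+4\pi\sum_{i,j}G_{ij}(z_i,z_j)$ near $A$. It follows that
\begin{equation}\label{e:gradF}
\n_i\cF(z_1,\dots,z_m)=\n k_i(z_i)+8\pi\sum_j\n_zG_{ij}(z_i,z_j).
\end{equation}
Moreover
\begin{equation}\label{e:L}
\n_i\cF(A)=\n\ln h_i(0),\qquad \cL(A)=\sum_i\Delta h_i(0).
\end{equation}
Fix $\eta>0$ so small that the coordinate discs $D_i':=\{|z|\le2\eta\}$ are disjoint and $h_i\le2h_i(0)$ on $D_i'$. Let $D_i:=\{|z|\le\eta\}$ and $D_0:=\Sigma\setminus(D_1\cup\dots\cup D_m)$. Let $\vartheta_i$ be a smooth function which is supported in $D_i'$ and equals $1$ on $D_i$. The indices $i,j$ always run from $1$ to $m$.

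\medskip
\noindent{\bf The standard bubble.} We identify $\R^2\cup\{\infty\}$ with the unit sphere $\Sp$ by stereographic projection. The normalized area measure is
$$d\sigma=\sigma(y)\,dy,\qquad \sigma(y):=\frac1{\pi(1+|y|^2)^2}.$$
With $d$ the chordal distance, put
$$\Lambda_y(y'):=-4\ln\frac{|y-y'|}{\sqrt{1+|y|^2}}=-4\ln\frac{d(y,y')}{d(\infty,y')},\qquad Sf(y):=\int\Lambda_y\,f\,d\sigma .$$
The map $y\mapsto\Lambda_y$ is continuous from $\Sp$ to $L^2(\sigma)$, and $-\frac1{2\pi}\ln d$ is a Green's function of $\Sp$. Hence, for $f\in L^2(\sigma)$,
\begin{equation}\label{e:S}
Sf\in C(\Sp),\qquad Sf(\infty)=0,\qquad -\Delta_{\Sp}Sf=2\Big(f-\int f\,d\sigma\Big).
\end{equation}
In particular $S1=0$. The first eigenvalues of $-\Delta_{\Sp}$ are $0$, $2$ and $6$. Therefore
\begin{equation}\label{e:gap}
\int f\,Sf\,d\sigma\le\frac13\int f^2d\sigma\quad\text{if $f$ is orthogonal to the spherical harmonics of degree $\le1$.}
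\end{equation}
The harmonics of degree one are the functions
\begin{equation}\label{e:Y}
Y_{b,r}(y):=-\frac{\dv\big(\sigma(y)(b+ry)\big)}{\sigma(y)}=\frac{4\,b\cdot y+2r(|y|^2-1)}{1+|y|^2},\qquad (b,r)\in\R^2\times\R .
\end{equation}

\section{Lack of compactness and a neighborhood at infinity}

We use two classical results on blow-up. The first one builds on \cite{BM,LS}.

\begin{quoted}[Y.Y. Li \cite{Li}]\label{q:li}
Let $u_n$ solve $(MF)_{\varrho_n}$ with $\varrho_n\to8\pi m$, and let $\mu_n$ be its density. Along a subsequence, either $u_n$ converges in $C^2(\Sigma)$, or $u_n$ \emph{blows up} at some $A\in\mathbb F_m(\Sigma)$ in the following sense. The sequence $u_n$ is bounded on compact subsets of $\Sigma\setminus\{a_1,\dots,a_m\}$, and there are points $p_{i,n}\to a_i$ and positive numbers $s_{i,n}\to0$ such that
$$\mu_n\asymp\frac{s_{i,n}^2}{\big(s_{i,n}^2+d_g(\cdot,p_{i,n})^2\big)^2}\quad\text{in a fixed neighborhood of $a_i$, uniformly in $n$.}$$
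\end{quoted}

\begin{quoted}[W. Chen--C. Li \cite{ChL}]\label{q:cl}
If $F>0$ satisfies $-\Delta\ln F=8\pi F$ in $\R^2$ and $\int F\,dy<\infty$, then $F(y)=s^{-2}\sigma((y-y_0)/s)$ for some $s>0$ and $y_0\in\R^2$.
\end{quoted}

Let $A$ be a critical point of $\cF$, so that $\n h_i(0)=0$. For small $\e>0$ set $\e_i:=\e\sqrt{\pi h_i(0)}$. On $D_i'$ we use the rescaled variable $y:=z/\e_i$. Our approximate solution of \eqref{e:R} is
$$\omega=\omega_\e:=\e^2K\exp\Big(\sum_iU_i\Big),\qquad U_i:=8\pi G(a_i,\cdot)+2\,\one_{D_i}\ln\frac{|z|^2}{\e_i^2+|z|^2}.$$
We shall work in $L^\infty(\Sigma)$, so the jump across $\partial D_i$ does no harm. We have $U_i=O(\ell)$, $\omega\asymp\e^2$ on $D_0$, and
\begin{equation}\label{e:omega}
\omega\,dV_g=\frac{\e^2h_i(z)\,dz}{(\e_i^2+|z|^2)^2}=\frac{h_i(z)}{h_i(0)}\,d\sigma(y)\quad\text{on }D_i .
\end{equation}
Since $h_i(z)/h_i(0)=1+O(|z|^2)$ and $\sigma$ is radial,
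\begin{equation}\label{e:mom}
\int_{D_i}\omega=1+O(\e^2\ell),\quad\ \int_{D_i}z\,\omega=O(\e^2),\quad\ \int_{D_i}|z|\,\omega=O(\e),\quad\ \int_{D_i}|z|^2\omega=O(\e^2\ell).
\end{equation}
For a function $\phi$ on $\Sigma$ we define its potential, its local masses and its first moments by
$$T\phi:=8\pi G(\phi\omega),\qquad \tau_i(\phi):=\int_{D_i}\phi\,\omega,\qquad c_i(\phi):=\int_{D_i}z\,\phi\,\omega .$$
We write $\tau=(\tau_i)\in\R^m$ and $c=(c_i)\in\R^{2m}$, and we introduce the norm
$$\|\phi\|_*:=\|\phi\|_\infty+\e^{-1}|\tau(\phi)| .$$
The role of a neighborhood at infinity is played by the densities $(1+\phi)\omega_\e$ with $\e$ and $\|\phi\|_*$ small. For them
\begin{equation}\label{e:Rphi}
\cR_\e\big((1+\phi)\omega\big)=\cR_\e(\omega)+\ln(1+\phi)-T\phi .
\end{equation}
The following lemma, proved in the appendix, says that $T$ behaves like $m$ copies of $S$.

\begin{lem}\label{l:pot}
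As $\e\to0$ we have $\|\cR_\e(\omega)\|_\infty\to0$. Suppose further that $\e\to0$ along a sequence and that $\phi=\phi_\e$ satisfies $\|\phi\|_*\le C$. Then, along a subsequence, $\one_{D_i}\phi$ converges weakly-$*$ in the variable $y$ to some $f_i\in L^\infty(\R^2)$, and
$$\int f_i\,d\sigma=0,\qquad \frac{c_i(\phi)}{\e_i}\to\int y\,f_i\,d\sigma,\qquad \Big\|T\phi-\sum_i\one_{D_i}\,Sf_i(y)\Big\|_\infty\to0 .$$
\end{lem}

\section{The expansion of the Pohozaev functionals in the neighborhood at infinity}

Let $A$ be any point of $\mathbb F_m(\Sigma)$. For $v=(b,r)\in(\R^2)^m\times\R^m$ consider the vector field and the symmetric kernel
$$X_v:=\sum_i\vartheta_i\,(b_i+r_iz)\cdot\partial_z,\qquad N_v(x,x'):=X_v(x)\cdot\n_xG(x,x')+X_v(x')\cdot\n_{x'}G(x,x').$$
The logarithmic part of $G$ contributes $-\frac1{2\pi}(X_v(z)-X_v(z'))\cdot(z-z')/|z-z'|^2$ to $N_v$. This is bounded, and on $D_i\times D_i$ it equals the constant $-r_i/2\pi$. Thus $N_v=O(|v|)$ everywhere, and $N_v$ is smooth on each $D_i\times D_j$. We define $P(\mu)\in\R^{3m}$ by
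$$v\cdot P(\mu)=P_v(\mu):=\int_\Sigma\frac{\dv(KX_v)}{K}\,\mu+4\pi\iint_{\Sigma\times\Sigma}N_v(x,x')\mu(x)\mu(x').$$
If $\mu$ is smooth and positive, an integration by parts and the symmetry of $G$ give
\begin{equation}\label{e:poh}
P_v(\mu)=-\int_\Sigma\mu\,X_v\cdot\n\cR_\e(\mu)=\int_\Sigma\cR_\e(\mu)\,\dv(\mu X_v).
\end{equation}
So every solution of \eqref{e:R} satisfies the Pohozaev identities $P(\mu)=0$.

Let $\mu$ be a function, of any sign, with $\int_\Sigma|\mu|=O(1)$ and $\int_{D_0}|\mu|=O(\e^2)$, and put $t_i:=\int_{D_i}\mu$. On $D_i$ we have $K^{-1}\dv(KX_v)=2r_i+(b_i+r_iz)\cdot\n k_i$. Discarding $D_0$ from the integrals, we obtain
\begin{equation}\label{e:Ploc}
\begin{gathered}
P_v(\mu)=\sum_i\Big(2r_it_i(1-t_i)+\int_{D_i}(b_i+r_iz)\cdot V_i\,\mu\Big)+O(\e^2|v|),\\
\text{where}\quad V_i(z):=\n k_i(z)+8\pi\sum_j\int_{D_j}\n_zG_{ij}(z,\cdot)\,\mu .
\end{gathered}
\end{equation}

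\begin{lem}\label{l:exp}
Let $A$ be a critical point of $\cF$ with Hessian matrix $\cH$, and let $\mu=(1+\phi)\omega$ with $\|\phi\|_*\le C$. Then
\begin{align}
P_{(0,r)}(\mu)&=\sum_ir_i\Big(2(1-t_i)+\int_{D_i}z\cdot\n\ln h_i\;\mu\Big)+O(\e^2|r|),\label{e:dil}\\
P_{(b,r)}(\mu)&=b\cdot\big(\cH c(\phi)+B\tau(\phi)\big)-2r\cdot\tau(\phi)+O(\e^2\ell\,|v|),\label{e:exp}
\end{align}
where $B$ is a matrix independent of $\e$ and $\phi$. The derivative of either remainder with respect to $\phi$ in a direction $\psi$ obeys the same bound, multiplied by $\|\psi\|_*$.
\end{lem}

\begin{proof}
By \eqref{e:mom}, $\tau$ and $c$ are $O(\e)$, $t_i=1+\tau_i+O(\e^2\ell)$ and $\int_{D_i}z\mu=c_i+O(\e^2)$. Taylor's formula in $z'$ gives
$$V_i(z)=\n\ln h_i(z)+E_i(z)+O(\e^2\ell),\qquad E_i(z):=8\pi\sum_j(\tau_j+c_j\cdot\n_{z'})\n_zG_{ij}(z,0),$$
and $E_i=O(\e)$ in $C^1(D_i)$. Since $\int_{D_i}|z||\mu|=O(\e)$ and $t_i(1-t_i)=1-t_i+O(\e^2)$, formula \eqref{e:dil} follows from \eqref{e:Ploc}. As $\n\ln h_i(0)=0$, the integral in \eqref{e:dil} is $O(\e^2\ell)$, and
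$$\int_{D_i}V_i\,\mu=D^2\ln h_i(0)\,c_i+E_i(0)+O(\e^2\ell).$$
Differentiating \eqref{e:gradF}, we see that the terms containing $c$ add up to $(\cH c)_i$. The terms containing $\tau$ define $B$. This proves \eqref{e:exp}.

Each remainder $R$ is a polynomial of degree at most two in $\phi$, so $2DR(\phi)[\psi]=R(\phi+\psi)-R(\phi-\psi)$. Taking $\|\psi\|_*=1$ gives the last assertion.
\end{proof}

As a first application, every blowing-up sequence enters the neighborhood at infinity.

\begin{pro}\label{p:entry}
Assume that the critical points of $\cF$ are non degenerate, and let $u_n$ blow up at $A$ as in Theorem \ref{q:li}. Then $A$ is a critical point of $\cF$. Along a subsequence, the number $\e$ attached to $u_n$ tends to $0$, and $\mu_n=(1+\phi)\omega_\e$ with $\|\phi\|_*\to0$.
\end{pro}

\begin{proof}
We drop the index $n$. Away from the points $a_i$ the function $u$ is bounded, so $\mu\asymp\e^2$ there. Comparing this with Theorem \ref{q:li} on a small circle around $a_i$, we get $s_i\asymp\e$. Hence $\e\to0$ and
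$$\mu\asymp\e^2\ \text{ on }D_0,\qquad \mu\asymp\frac{\e^2}{(\e^2+|z-p_i|^2)^2}\ \text{ on }D_i .$$
In particular $t_i\asymp1$ and $\int_{D_i}|z-p_i|\,\mu=O(\e)$.

Now we use $P(\mu)=0$ in \eqref{e:Ploc}. The choice $(b_i,r_i)=(-p_i,1)$, with all other components zero, gives $t_i=1+O(\e)$. The choice $r=0$ then gives $\n\cF(p_1,\dots,p_m)=O(\e)$, by \eqref{e:gradF}. So $A$ is critical, and $p_i=O(\e)$ because $\cH$ is invertible. Therefore $\mu\asymp\omega$, and $\mu=(1+\phi)\omega$ with $\|\phi\|_*\le C$. By \eqref{e:exp}, $\tau(\phi)$ and $c(\phi)$ are $O(\e^2\ell)$.

It remains to show that $\phi\to0$ uniformly. Let $f_i$ be given by Lemma \ref{l:pot}. Then $\int f_i\,d\sigma=0$ and $\int yf_i\,d\sigma=0$, and \eqref{e:Rphi} gives
$$\ln(1+\phi)=\sum_i\one_{D_i}Sf_i(y)+o(1)\quad\text{uniformly on }\Sigma .$$
Hence $1+f_i=e^{Sf_i}$. By \eqref{e:S}, the function $F:=(1+f_i)\sigma$ solves $-\Delta\ln F=8\pi F$, so it has the form given in Theorem \ref{q:cl}. Here $y_0=\int yF\,dy=0$, and $s^2=\lim_{y\to\infty}F/\sigma=e^{Sf_i(\infty)}=1$. Thus $f_i=0$, and the proposition follows.
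\end{proof}

\section{Blowing-up solutions and their indices}

In this section $A$ is a fixed non degenerate critical point of $\cF$.

\begin{pro}\label{p:branch}
There are $\delta,\e_0>0$ such that, for $0<\e<\e_0$, equation \eqref{e:R} has exactly one solution $\mu_\e=(1+\phi_\e)\omega_\e$ with $\|\phi_\e\|_*\le\delta$. Moreover $\|\phi_\e\|_*\to0$ as $\e\to0$, and the map $\e\mapsto\mu_\e\in L^\infty(\Sigma)$ is $C^1$.
\end{pro}

\begin{proof}
For $v=(b,r)$ put $Z_v:=\sum_i\vartheta_i\,Y_{b_i,r_i}(y)$, and define
$$\Psi(\phi,v):=\Big(\cR_\e\big((1+\phi)\omega\big)-Z_v,\ \ \e^{-1}P\big((1+\phi)\omega\big)\Big).$$
This maps a ball of $L^\infty\times\R^{3m}$ into $L^\infty\times\R^{3m}$. On $L^\infty$ we use the norm $\|\cdot\|_*$ in the source and $\|\cdot\|_\infty$ in the target. We compare $\Psi$ with the linear map
$$\Psi_0(\phi,v):=\Big(\phi-T\phi-Z_v,\ \ \e^{-1}\big(\cH c(\phi)+B\tau(\phi),\,-2\tau(\phi)\big)\Big).$$
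By \eqref{e:Rphi} and Lemmas \ref{l:pot} and \ref{l:exp},
\begin{equation}\label{e:Psi}
\Psi(0,0)=o(1),\qquad \|D\Psi(\phi,v)-\Psi_0\|\le2\|\phi\|_\infty+O(\e\ell)\quad\text{for }\|\phi\|_*\le\tfrac12 .
\end{equation}

\noindent{\bf Claim 1:} \emph{For small $\e$, $\Psi_0$ is invertible and $\|\Psi_0^{-1}\|\le C$.}

Since $\Psi_0$ is a compact perturbation of the identity, it suffices to rule out a sequence $\e\to0$ with $\|\phi\|_*+|v|=1$ and $\Psi_0(\phi,v)\to0$. For such a sequence $\tau(\phi)$ and $c(\phi)$ are $o(\e)$, because $\cH$ is invertible. Pass to a subsequence along which $v$ converges and Lemma \ref{l:pot} applies. Then $f_i-Sf_i=Y_i$, where $Y_i$ is the limit of $Y_{b_i,r_i}$. By \eqref{e:S},
$$(-\Delta_{\Sp}-2)f_i=2Y_i .$$
Testing with $Y_i$ gives $Y_i=0$. So $v\to0$, and $f_i=Sf_i$ is a harmonic of degree one which vanishes at $\infty$. By \eqref{e:Y}, $f_i=Y_{b',0}$ for some $b'\in\R^2$, and $\int yf_i\,d\sigma=0$ forces $b'=0$. Hence $T\phi\to0$ uniformly, and so $\phi\to0$ uniformly. This contradicts $\|\phi\|_*+|v|=1$ and proves the claim.

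\smallskip
By \eqref{e:Psi} and Claim 1 there is $\delta>0$ such that, for small $\e$, the map $\mathrm{Id}-\Psi_0^{-1}\Psi$ is a contraction of the ball $\|\phi\|_*+|v|\le\delta$, with constant $\frac12$. So $\Psi$ has exactly one zero $(\phi,v)$ in this ball. This zero has norm $o(1)$, and $D\Psi$ has a uniformly bounded inverse there. Since $\Psi$ depends smoothly on $\e>0$, the zero is a $C^1$ function of $\e$ by the implicit function theorem. By \eqref{e:poh}, every solution of \eqref{e:R} with $\|\phi\|_*\le\delta$ gives a zero $(\phi,0)$ of $\Psi$. It only remains to prove the following.

\smallskip
\noindent{\bf Claim 2:} \emph{For small $\e$, the zero of $\Psi$ has $v=0$.}

The density $\mu=(1+\phi)\omega$ satisfies $\mu=\e^2K\exp(8\pi G\mu+Z_v)$, so it is smooth. Apply \eqref{e:poh} to the vector $\hat v$ with components $(\e_ib_i,r_i)$. The function $X_{\hat v}\cdot\n Z_v$ is $O(|v|^2)$ on $\Sigma$, and on $D_i$ it equals $(b_i+r_iy)\cdot\n_yY_{b_i,r_i}$. Using \eqref{e:omega} and then \eqref{e:Y}, we find
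$$0=-P_{\hat v}(\mu)=\int_\Sigma\mu\,X_{\hat v}\cdot\n Z_v=\sum_i\int Y_{b_i,r_i}^2\,d\sigma+o(1)|v|^2 .$$
The sum is a fixed positive definite form in $v$, so $v=0$.
\end{proof}

We call $\{\mu_\e\}$ the \emph{branch} of $A$. The function $u_\e:=8\pi G\mu_\e$ solves $(MF)_\varrho$ with $\varrho=8\pi M(\e)$, where $M(\e):=\int_\Sigma\mu_\e$. As $\e\to0$ we have $\mu_\e\rightharpoonup\sum_i\delta_{a_i}$ and $M(\e)\to m$. The next result tells us on which side of $8\pi m$ the branch lies.

\begin{pro}\label{p:mass}
As $\e\to0$, $\ \e M'(\e)=\big(\pi\cL(A)+o(1)\big)\,\e^2\ell$.
\end{pro}

\begin{proof}
Define $\xi$ by $\e\,\partial_\e\mu_\e=\xi\omega$. Differentiating $\cR_\e(\mu_\e)=0$ and $P(\mu_\e)=0$, we get
\begin{equation}\label{e:xi}
\frac{\xi}{1+\phi_\e}-T\xi=2,\qquad DP(\mu_\e)[\xi\omega]=0 .
\end{equation}
In other words $D\Psi(\phi_\e,0)[\xi,0]=(2,0)$. Hence $\|\xi\|_*\le C$. By Lemma \ref{l:pot}, every sequence $\e\to0$ has a subsequence along which $\xi=2+Sf_i(y)+o(1)$ uniformly on $D_i$, where $Sf_i$ is bounded and tends to $0$ at infinity. Differentiating \eqref{e:dil} in the direction $\xi$ and using \eqref{e:omega}, we obtain
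$$2\tau_i(\xi)=\e^2\int_{|z|\le\eta}\frac{z\cdot\n h_i(z)}{(\e_i^2+|z|^2)^2}\,\xi\,dz+O(\e^2)=\big(2\pi\Delta h_i(0)+o(1)\big)\e^2\ell .$$
For the last equality, note that $z\cdot\n h_i=D^2h_i(0)[z,z]+O(|z|^3)$, that the quadratic term has mean $\frac12\Delta h_i(0)|z|^2$ on circles, and that $\int_{|z|\le\eta}|z|^2(\e_i^2+|z|^2)^{-2}dz=2\pi\ell+O(1)$. A region where $y$ is bounded contributes only $O(1)$ to this integral, so $\xi$ may be replaced by $2$.

Finally $\e M'(\e)=\sum_i\tau_i(\xi)+O(\e^2)$, and \eqref{e:L} gives the result.
\end{proof}

\begin{pro}\label{p:index}
If $\cL(A)<0$ and $\e$ is small, then $u_\e$ is a non degenerate critical point of $J_{8\pi M(\e)}$, and its Morse index is $\iota_\infty(A)$.
\end{pro}

\begin{proof}
Write $\mu=\mu_\e$ and $\phi=\phi_\e$, and let $\|\cdot\|_2$ be the norm of $L^2(\omega\,dV_g)$. On this space the linearization of \eqref{e:R} defines the symmetric form
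$$Q(\psi,\psi'):=\int_\Sigma\Big(\frac{\psi}{1+\phi}-T\psi\Big)\psi'\,\omega .$$
We evaluate $Q$ on three kinds of functions:
\begin{itemize}
\item the functions $\one_{D_i}$, which change the masses of the bubbles;
\item the functions $\zeta_v:=-\dv(\mu X_v)/\omega$, which translate and dilate them;
\item the elements of the space $W$ of all $w$ such that $\int_{D_i}w\,Y(y)\,\omega=0$ for every $i$ and every spherical harmonic $Y$ of degree at most one.
\end{itemize}
The space $W$ has codimension $4m$, and $\tau(w)=0$ for $w\in W$.

\medskip
\noindent{\bf Step 1:} \emph{For $w\in W$,}
\begin{equation}\label{e:Q1}
Q(\one_{D_i},\one_{D_j})=-4\ell\,\delta_{ij}+O(1),\qquad Q(\one_{D_i},w)=O(\|w\|_2),\qquad Q(w,w)\ge\tfrac14\|w\|_2^2 .
\end{equation}
By \eqref{e:omega}, and because $\omega=O(\e^2)$ on $D_0$, there are constants $C_{ij}$ such that
$$8\pi G=\sum_i\one_{D_i\times D_i}\big(4\ell-4\ln|y-y'|\big)+\sum_{i,j}C_{ij}\one_{D_i\times D_j}+o(1)\quad\text{in }L^2(\omega\otimes\omega).$$
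As $\ln|y-y'|\in L^2(\sigma\otimes\sigma)$, the first two estimates follow. For the third, regard $f_i:=\one_{D_i}w\,h_i/h_i(0)$ as a function of $y$. It is orthogonal in $L^2(\sigma)$ to the harmonics of degree at most one, and $\sum_i\int f_i^2d\sigma\le2\|w\|_2^2$ by the choice of $\eta$. So \eqref{e:gap} gives
$$Q(w,w)=(1+o(1))\|w\|_2^2-\sum_i\int f_i\,Sf_i\,d\sigma\ge\big(\tfrac13-o(1)\big)\|w\|_2^2 .$$

\noindent{\bf Step 2:} \emph{For $v=(b,r)$ and $w\in W$,}
\begin{equation}\label{e:Q2}
\begin{gathered}
Q(\zeta_v,\zeta_v)=-b\cdot\cH b+O(\e\ell|v|^2),\qquad Q(\one_{D_i},\zeta_v)=2r_i+O(|b|+\e\ell|v|),\\
Q(w,\zeta_v)=O\big(\e\ell^{1/2}|v|\,\|w\|_2\big).
\end{gathered}
\end{equation}
Differentiate \eqref{e:poh} at $\mu$. Since $\cR_\e(\mu)=0$, we get
\begin{equation}\label{e:key}
Q(\psi,\zeta_v)=-DP_v(\mu)[\psi\omega],
\end{equation}
first when $\psi\omega$ is smooth, and then for all $\psi\in L^2$ by density. For bounded $\psi$, Lemma \ref{l:exp} turns this into
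\begin{equation}\label{e:key2}
Q(\psi,\zeta_v)=2r\cdot\tau(\psi)-b\cdot\big(\cH c(\psi)+B\tau(\psi)\big)+O\big(\e^2\ell\,|v|\,\|\psi\|_*\big).
\end{equation}
For $\psi=\one_{D_i}$ we have $\|\psi\|_*=O(1/\e)$, and \eqref{e:mom} gives the second estimate in \eqref{e:Q2}.

Next, $|\n G|\le C/d_g$, $\mu\le C\e^{-2}$ and $\int_\Sigma\mu\le C$. Splitting the integral at distance $\e$ gives $|\n G\mu|\le C/\e$. By \eqref{e:R} it follows that $|\n\ln\mu|\le C/\e$, so $\|\zeta_v\|_\infty\le C|v|/\e$. Since $\mu=O(\e^2)$ on $\partial D_i$, the divergence theorem gives
$$\tau_i(\zeta_v)=O(\e^2|v|),\qquad c_i(\zeta_v)=\int_{D_i}(b_i+r_iz)\,\mu+O(\e^2|v|)=b_i+O(\e|v|).$$
Thus \eqref{e:key2} with $\psi=\zeta_v$ gives the first estimate in \eqref{e:Q2}.

Finally, \eqref{e:key} reads $Q(w,\zeta_v)=-\int_\Sigma q\,w\,\omega$, where $q:=K^{-1}\dv(KX_v)+8\pi\int_\Sigma N_v(\cdot,x')\mu(x')$. We have $q=O(|v|)$ on $\Sigma$. On each $D_i$ we have $q=\mathrm{const}+O\big((|z|+\e^2)|v|\big)$, because $N_v$ is smooth on $D_i\times D_j$ and $\mu=O(\e^2)$ on $D_0$. The constants do not contribute, as $\tau(w)=0$. The Cauchy--Schwarz inequality and \eqref{e:mom} give the third estimate.

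\medskip
\noindent{\bf Step 3:} \emph{$Q$ is non degenerate and has index $3m-\Morse(\cF,A)$.}

For $(\alpha,b,r,w)\in\R^m\times\R^{2m}\times\R^m\times W$ put
$$\psi:=\ell^{-1/2}\sum_i\alpha_i\one_{D_i}+\zeta_{(b,\,\ell^{1/2}r)}+w .$$
By \eqref{e:Q1} and \eqref{e:Q2},
$$Q(\psi,\psi)=4\sum_i\alpha_i(r_i-\alpha_i)-b\cdot\cH b+Q(w,w)+o(1)\big(|\alpha|^2+|b|^2+|r|^2+\|w\|_2^2\big).$$
Each form $\alpha_i(r_i-\alpha_i)$ has one positive and one negative direction. The form $-\cH$ is non degenerate with index $2m-\Morse(\cF,A)$, and $Q$ is uniformly positive on $W$. So, for small $\e$, $Q(\psi,\psi)$ is a non degenerate form in $(\alpha,b,r,w)$, with index $3m-\Morse(\cF,A)$. In particular the map $(\alpha,b,r,w)\mapsto\psi$ is injective. It is then onto, since $W$ has codimension $4m$. This completes Step 3.

\medskip
\noindent{\bf Step 4:} \emph{Conclusion.}

By \eqref{e:xi}, $Q(\xi,\psi)=2\int_\Sigma\psi\omega$ for every $\psi$. So the hyperplane $\Pi:=\{\psi:\int_\Sigma\psi\omega=0\}$ is the $Q$-orthogonal complement of $\xi$, and $Q(\xi,\xi)=2\e M'(\e)$. This number is negative by Proposition \ref{p:mass}. Hence $Q|_\Pi$ is non degenerate, and its index is $3m-\Morse(\cF,A)-1=\iota_\infty(A)$.

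It remains to compare $Q|_\Pi$ with the Hessian of $J_{8\pi M}$ at $u_\e$, which is
$$\varphi\mapsto\int_\Sigma|\n\varphi|^2-8\pi\int_\Sigma\varphi^2\mu+\frac{8\pi}{M}\Big(\int_\Sigma\varphi\mu\Big)^2 .$$
This expression does not change when a constant is added to $\varphi$, so we may normalize by $\int_\Sigma\varphi\mu=0$. Let $\varphi_1,\varphi_2,\dots$ be a complete system of eigenfunctions of $-\Delta_g\varphi_k=8\pi\theta_k\,\mu\varphi_k$ with $\theta_k>0$, orthonormal in $L^2(\mu\,dV_g)$. In this basis the Hessian is diagonal, with entries $8\pi(\theta_k-1)$. In the basis $\varphi_k\mu/\omega$ of $\Pi$ the form $Q$ is diagonal, with entries $1-1/\theta_k$. So the two forms have the same index and the same nullity.
\end{proof}

\section{Proof of the main results}

\begin{proof}[\bf Proof of Theorem \ref{t:count}]
By Lemma \ref{l:finite} in the appendix, $\cF$ has finitely many critical points. Fix one ordering of each critical configuration $A$, and consider its branch. Since $\cL(A)\ne0$, Proposition \ref{p:mass} allows us to decrease $\e_0$ so that, on $(0,\e_0)$, the function $M$ is strictly monotone and $M-m$ has the sign of $\cL(A)$. Theorem \ref{q:li}, Proposition \ref{p:entry} and the uniqueness in Proposition \ref{p:branch} give the following alternative.
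\begin{itemize}
\item[$(*)$] If $u_n$ solves $(MF)_{\varrho_n}$ and $\varrho_n\to8\pi m$, then a subsequence either converges in $C^2$ to a solution of $(MF)_{8\pi m}$ or lies on one of the branches.
\end{itemize}
No branch contains a solution with $\varrho=8\pi m$. So the critical set of $J_{8\pi m}$ is compact by $(*)$, and hence finite by (ii) of $(\mathcal N_m)$.

Now let $\varrho<8\pi m$ be close to $8\pi m$. By the implicit function theorem, a fixed small neighborhood of each critical point of $J_{8\pi m}$ contains exactly one critical point of $J_\varrho$. It is non degenerate and has the same index. The branch of $A$ contains no critical point of $J_\varrho$ if $\cL(A)>0$, and exactly one if $\cL(A)<0$. In the second case its parameter $\e$ tends to $0$ as $\varrho\to8\pi m$, so by Proposition \ref{p:index} it is non degenerate with index $\iota_\infty(A)$.

The critical points just listed are distinct, because their densities have distinct weak limits as $\varrho\to8\pi m$. By $(*)$ there are no others when $\varrho$ is close enough to $8\pi m$.
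\end{proof}

We now recall the Morse relations of the non-resonant case.

\begin{quoted}[\cite{CL2,Ma,DM}]\label{q:nr}
Let $m\ge2$ and $8\pi(m-1)<\varrho<8\pi m$. Suppose that all critical points of $J_\varrho$ are non degenerate, and let $n_k$ be the number of those with Morse index $k$. Then
$$n_k\ge\beta_{k-1}^{m-1}\quad\text{for }k\ge2,\qquad \sum_{k\ge0}(-1)^kn_k=\binom{m-1-\chi(\Sigma)}{m-1}.$$
\end{quoted}

The inequalities are the Morse inequalities of De Marchis \cite{DM}. They rest on Malchiodi's theorem \cite{Ma} that high sublevels of $J_\varrho$ are contractible and that low ones have the homology of $B_{m-1}(\Sigma)$. The identity is the degree formula of Chen and Lin \cite{CL2}, which is derived in \cite{Ma} from the same two facts.

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
Take $\varrho$ slightly smaller than $8\pi m$. By Theorem \ref{t:count}, Theorem \ref{q:nr} applies with $n_k=\nu_k+\nu_k^\infty$. This gives (a) and (b). The last assertion follows from (b), since $\sum_k\nu_k\ge|\sum_k(-1)^k\nu_k|$.
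\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{l:pot}]
Assume at first only that $\|\phi\|_\infty\le C$. Pass to a subsequence along which $\one_{D_i}\phi$ has a weak-$*$ limit $f_i$ in the variable $y$. By \eqref{e:omega}, $\one_{D_i}\phi\,\omega\,dV_g=f_i^\e\,d\sigma$, where the functions $f_i^\e$ are uniformly bounded and have the same weak-$*$ limit. Since $1$ and $y$ belong to $L^1(\sigma)$,
$$\tau_i\to\int f_i\,d\sigma,\qquad c_i/\e_i\to\int yf_i\,d\sigma .$$
Moreover $Sf_i^\e\to Sf_i$ uniformly, because $\{\Lambda_y:y\in\Sp\}$ is compact in $L^2(\sigma)$.

Clearly $T(\one_{D_0}\phi)=O(\e^2)$. For $x\notin D_i'$ the function $G(x,\cdot)$ is uniformly Lipschitz on $D_i$, so \eqref{e:mom} gives $T(\one_{D_i}\phi)(x)=\tau_iU_i(x)+O(\e)$. On $D_i'$ we use the identity $-4\ln|z-z'|=\Lambda_y(y')-2\ln(\e_i^2+|z|^2)$ to get
$$T(\one_{D_i}\phi)=Sf_i^\e(y)+\tau_i\big[8\pi G_{ii}(z,0)-2\ln(\e_i^2+|z|^2)\big]+O(\e).$$
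The bracket equals $U_i$ on $D_i$. On $D_i'\setminus D_i$ it equals $U_i+O(\e^2)$, and there $Sf_i(y)=o(1)$ by \eqref{e:S}. Altogether,
$$T\phi=\sum_i\big(\tau_iU_i+\one_{D_i}Sf_i(y)\big)+o(1)\quad\text{uniformly on }\Sigma .$$
For $\phi=1$ we have $Sf_i=S1=0$ and $(\tau_i-1)U_i=O(\e^2\ell^2)$. Hence $\cR_\e(\omega)=\sum_iU_i-T1\to0$ uniformly. If instead $\|\phi\|_*\le C$, then $\tau_i=O(\e)$. So $\int f_i\,d\sigma=0$ and $\tau_iU_i=O(\e\ell)$, which gives the remaining assertions.
\end{proof}

The last lemma is well known; compare \cite[Lemma 2.3]{AN}.

\begin{lem}\label{l:finite}
The critical set of $\cF$ is compact in $\mathbb F_m(\Sigma)$. In particular it is finite under $(\mathcal N_m)$.
\end{lem}

\begin{proof}
Otherwise a sequence of critical points converges in $\Sigma^m$, and for some $a\in\Sigma$ the set $I$ of indices $i$ with $a_i\to a$ has at least two elements. Take an isothermal coordinate centered at $a$. Then $\cF$ is the sum of $-2\sum_{i,j\in I,\,i\ne j}\ln|z_i-z_j|$ and a function whose derivatives in the variables $z_i$, $i\in I$, stay bounded along the sequence. Hence
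$$0=\sum_{i\in I}z_i\cdot\n_i\cF\longrightarrow-2|I|(|I|-1)\ne0,$$
a contradiction.
\end{proof}

\end{document}
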